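# Top weight cohomology of universal Jacobians and theta complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the top weight cohomology of the universal Jacobian over $\mathcal M_{g,n}$, in any degree, as the cohomology of an explicit complex of stable graphs. We do the same for the locus of effective line bundles and for its complement. In degree $g-1$, the complement of the universal theta divisor turns out to be related to Kontsevich's odd graph complex exactly as $\mathcal M_g$ is to the even one. We deduce non-vanishing in every genus, superexponential growth, and lower bounds for all universal Brill–Noether loci.

## 1. Introduction and Preliminaries

### 1.1. Introduction

The strata of $\overline{\mathcal M}_g$ are indexed by stable graphs, and they assemble into the moduli space of tropical curves [ACP]. Chan, Galatius and Payne [CGP] turned this into a statement about the open space $\mathcal M_g$: its top weight cohomology is computed by Kontsevich's *even* commutative graph complex.

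For the universal Jacobian the first steps of the same program have been taken. Caporaso and Christ [CC] stratified its compactifications in degrees $g-1$ and $g$ by orientations of stable graphs. Tropical universal Jacobians were then constructed in [AP], [AAPT] and [MMUV]. The purpose of this paper is to carry out the cohomological step.

We work over $\mathbb C$, with rational cohomology, and fix $g\ge2$ and $n\ge0$. Write $\mathcal M=\mathcal M_{g,n}$, and let $\mathcal P^d\to\mathcal M$ be the universal Picard variety of degree $d$. It is a smooth Deligne–Mumford stack of dimension $N=4g-3+n$. Let $\mathcal W^r_d\subset\mathcal P^d$ be the locus where $h^0\ge r+1$, and set
$$\mathcal W_d=\mathcal W^0_d,\qquad \mathcal U^d=\mathcal P^d\smallsetminus\mathcal W_d .$$
Thus $\mathcal U^{g-1}$ is the complement of the universal theta divisor.

For a smooth stack of dimension $N$, the top weight group $\mathrm{Gr}^W_{2N}H^{2N-i}$ is dual to $W_0H^i_c$. We state our results for the latter.

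For $0\le k\le g$ let $K_k$ be the complex spanned by stable graphs $G$ of genus $g$ with $n$ legs, decorated by elements of $\Lambda^kH^1(G)$ and graded by the number of edges (see Subsection 2.1).

**Theorem 1.1.1.**

(a) *For every $d\in\mathbb Z$,*
$$W_0H^i_c(\mathcal P^d)\cong\bigoplus_{k=0}^gH^{i-k}(K_k).$$

(b) *For $0\le d\le g-1$,*
$$W_0H^i_c(\mathcal W_d)\cong\bigoplus_{k\le d}H^{i-k}(K_k),\qquad W_0H^i_c(\mathcal U^d)\cong\bigoplus_{k>d}H^{i-k}(K_k).$$

(c) *Suppose $r\ge0$, $g-d+r\ge0$ and $\rho=g-(r+1)(g-d+r)\ge0$. Then restriction embeds $\bigoplus_{k\le\rho}H^{i-k}(K_k)$ in $W_0H^i_c(\mathcal W^r_d)$.*

*All these maps are $S_n$-equivariant.*

The complex $K_0$ is the one of [CGP], while $K_g$ is the *odd* commutative graph complex. So the universal Jacobian interpolates between the two, and the theta divisor separates the odd complex from the rest.

**Theorem 1.1.2.** *We have $W_0H^i_c(\mathcal U^{g-1})\cong H^{i-g}(K_g)$. In particular:*

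(a) *For $n=0$, the group $W_0H_c^i(\mathcal U^{g-1})$ is the $g$-loop part of $H^{i-4g}(\mathsf{GC}_3)$.*

(b) *The group $W_0H^N_c(\mathcal U^{g-1})\otimes\mathrm{sgn}$ is the space of connected Jacobi diagrams with $g$ loops and $n$ labelled legs, modulo the AS and IHX relations.*

(c) *For $n=0$, the groups $W_0H^{4g-3}_c(\mathcal U^{g-1})$ and $W_0H^{4g-3}_c(\mathcal P^d)$ are non-zero for every $g\ge2$.*

By (b) and [BN], the primitive Vassiliev weight systems of knots with $g$ loops and $n$ legs form the sign-isotypic part of $\mathrm{Gr}^W_{2N}H^N(\mathcal U^{g-1})$.

The combinatorics of degree $g-1$ explains why the theorem should hold. The tropical Jacobian of $G$ is a Voronoi cell with its faces glued. These faces are indexed by the totally cyclic orientations of subgraphs of $G$ [Am], and the proper faces make up the tropical theta divisor [MZ]. What remains is a single open cell, whose compactly supported cohomology is the line $\det H^1(G)$.

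Our last result shows that the summands in Theorem 1.1.1 are large. Let $\chi_k(g)$ be the Euler characteristic of $K_k$ for $n=0$, and let $B_g$ be the Bernoulli number.

**Theorem 1.1.3.** *Let $n=0$. There is an absolute constant $A$ for which the following hold.*

(a) *As $g\to\infty$ through even values, uniformly in $0\le k\le g$,*
$$\chi_k(g)\sim-\binom gk\frac{B_g}{g(g-1)}.$$
*Hence $\dim W_0H^*_c(\mathcal P^d)\ge(g/9)^g$ for large even $g$.*

(b) *For large odd $g$ we have $\dim W_0H^*_c(\mathcal P^d)\ge(g/A)^{g/2}$.*

(c) *For all $g$ and $k$ we have $|\chi_k(g)-(-1)^g\chi_{g-k}(g)|\le A^g$.*

Several of our tools come from earlier work.

- The resolution used in Section 3 is a fibred version of that of Getzler and Kapranov [GK], as used in [PW].
- Graph complexes with coefficients in Schur functors of $H^1$ appear in [TW].
- A fibrewise approach to the top weight cohomology of $\mathcal M_{2,n}$ is developed in [BCGY]. Proposition 3.2.2 is close to these ideas and may be known to experts.
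- The Euler characteristics of the two extreme complexes, $k=0$ and $k=g$, were studied in [WZ] and [Bo].
- Theorem 1.1.3 rests on the formula of [CFGP], from which Kannan [Ka] derived the total weight zero Euler characteristic of the universal Picard stack.

We do not compute $H^*(K_k)$ in closed form, which is not known even for $k=0$. For $r\ge1$ we prove only the injection in Theorem 1.1.1(c).

The rest of this section fixes notation. Section 2 contains the combinatorial results, and Section 3 the geometric ones, with the proofs of the three theorems.

### 1.2. Graphs

A *stable graph* $G$ is a connected graph with a weight function $w:V(G)\to\mathbb N$ and $n$ labelled legs, such that
$$\kappa_G(v):=2w(v)-2+\mathrm{val}(v)>0$$
at every vertex. Legs are counted in the valence. All our stable graphs have genus $b_1(G)+\sum_v w(v)=g$, so that $\sum_v\kappa_G(v)=2g-2+n$. Automorphisms act on half-edges and fix the legs.

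We write $\det(G)$ for the top exterior power of $\mathbb Q^{E(G)}$. For an edge $e$, let $\mathrm{or}(e)$ be the line spanned by the two directions of $e$, declared opposite to each other. The cellular cochain complex of $G$ is
$$C(G)=\Big[\ \mathbb Q^{V(G)}\longrightarrow\bigoplus_{e\in E(G)}\mathrm{or}(e)\ \Big],$$
placed in degrees $0$ and $1$. Its cohomology groups are $\mathbb Q$ and $H^1(G)$, and $\dim H^1(G)\le g$.

### 1.3. Edge-contractions

Let $\gamma_e:G\to G/e$ be the weighted contraction of an edge. If $e$ is a loop, it is removed and the weight of its vertex goes up by one. A *morphism* $\gamma:G\to G'$ is a composition of contractions and isomorphisms.

A morphism is a cellular map, so it induces $\gamma^*:C(G')\to C(G)$. On $1$-cochains this is extension by zero on the contracted edges. Checking loops and non-loops separately, one finds
$$\kappa_{G'}(v')=\sum_{\gamma(v)=v'}\kappa_G(v).\tag{1}$$

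### 1.4. Weights

We use the following standard facts [De], [Sa]. They extend to our stacks by passing to coarse spaces or to finite level covers.

- The functor $W_0$ is exact on mixed Hodge structures.
- The groups $H^i_c(X)$ have weights $\ge0$. Hence $W_0\big(H^i_c(X)(-j)\big)=0$ for $j\ge1$.
- Excision sequences and Leray spectral sequences respect mixed Hodge structures.
- If $f$ is smooth and projective, then $Rf_*\mathbb Q$ is the sum of its shifted cohomology sheaves, compatibly with these structures.

**Lemma 1.4.1.** *Let $X$ be a connected projective variety with rational singularities. Then $W_0H^q(X)=0$ for $q>0$.*

*Proof.* Let $\widetilde X\to X$ be a resolution. Rational singularities are Du Bois [Ko], so
$$\mathrm{Gr}^0_FH^q(X,\mathbb C)=H^q(X,\mathcal O_X)=H^q(\widetilde X,\mathcal O_{\widetilde X})=\mathrm{Gr}^0_FH^q(\widetilde X,\mathbb C).$$
The space $W_0H^q(X)$ has type $(0,0)$, so it injects into the left-hand side. It therefore injects into $W_0H^q(\widetilde X)$, which vanishes for $q>0$. ∎

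## 2. Graph complexes with coefficients

### 2.1. Coefficient systems

A *coefficient system* is a contravariant functor $F$ from stable graphs to bounded complexes of $\mathbb Q$-vector spaces.

**Definition 2.1.1.** Let $K^p(F)$ be the space of families $x=(x_G)$, where $G$ runs over the stable graphs with $p$ edges, $x_G\in\det(G)\otimes F(G)$, and $x$ is compatible with isomorphisms. Thus
$$K^p(F)=\bigoplus_{|E(G)|=p}\big(\det(G)\otimes F(G)\big)^{\mathrm{Aut}(G)},$$
with one summand for each isomorphism class. We set
$$(\delta x)_G=\sum_{e\in E(G)}e\wedge\gamma_e^*\,x_{G/e}.\tag{2}$$
In $\delta^2$ the terms indexed by $(e,f)$ and $(f,e)$ cancel. We denote by $K(F)$ the total complex, and we put $K_k=K(\Lambda^kH^1)$.

**Lemma 2.1.2.** *If $F\to F'$ is a quasi-isomorphism on every graph, then $K(F)\to K(F')$ is a quasi-isomorphism.*

*Proof.* Filter by the number of edges. The filtration is finite, and taking invariants under a finite group is exact. ∎

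### 2.2. Powers of a graph

The cochain complex of $G^m$ is $C(G)^{\otimes m}$, on which $S_m$ acts with the Koszul signs. Let $\iota_j:C^{\otimes(m-1)}\to C^{\otimes m}$ insert the constant function $1$ in the $j$-th place.

**Lemma 2.2.1.** *There is an $S_m$-equivariant isomorphism*
$$H^i\big(K(C^{\otimes m})\big)\cong\bigoplus_{I\subset\{1,\dots,m\}}H^{i-|I|}\big(K((H^1)^{\otimes I})\big).$$
*The image of $\iota_j$ is the sum of the terms with $j\notin I$. The $S_m$-invariants are $\bigoplus_{k\le m}H^{i-k}(K_k)$.*

*Proof.* Let $C'(G)\subset C(G)$ consist of all $1$-cochains and of the functions $f$ with $\sum_v\kappa_G(v)f(v)=0$. By (1), $C'$ is a coefficient system. Since $\sum_v\kappa_G(v)\ne0$, we have $C=\mathbb Q\oplus C'$, and the natural map $C'\to H^1[-1]$ is a quasi-isomorphism.

Expand $(\mathbb Q\oplus C')^{\otimes m}$ and apply Lemma 2.1.2. For the last claim, note that $H^1$ sits in odd degree, so symmetric tensors of $H^1[-1]$ are exterior powers of $H^1$. ∎

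### 2.3. The two extreme complexes

By definition, $K_0$ is the reduced cellular cochain complex of the link of $M^{\rm trop}_{g,n}$, shifted by one. For $n=0$ it computes the $g$-loop part of the even graph complex $\mathsf{GC}_2$ [CGP].

**Proposition 2.3.1.**

(a) *The complex $K_g$ is the odd commutative graph complex of connected graphs with $g$ loops, $n$ labelled legs and all valences at least three. For $n=0$, $H^p(K_g)$ is the $g$-loop part of $H^{p-3g}(\mathsf{GC}_3)$.*

(b) *The space $H^{3g-3+n}(K_g)\otimes\mathrm{sgn}$ is the space of connected Jacobi diagrams with $g$ loops and $n$ labelled legs, modulo AS and IHX.*

*Proof.* (a) We have $\Lambda^gH^1(G)=0$ unless all weights vanish. In particular, loop contractions do not contribute to (2).

For a graph with zero weights, the sequence
$$0\to\mathbb Q\to C^0(G)\to C^1(G)\to H^1(G)\to0$$
is exact, and $\det C^1(G)=\det(G)\otimes\bigotimes_e\mathrm{or}(e)$. Therefore
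$$\det(G)\otimes\det H^1(G)\cong\det\mathbb Q^{V(G)}\otimes\bigotimes_e\mathrm{or}(e).\tag{3}$$
A generator of this line is an ordering of the vertices together with a direction on each edge. This is the odd notion of orientation, and (2) becomes the vertex splitting differential; see [CV].

In $\mathsf{GC}_3$, a graph with $p$ edges and $g$ loops has degree $3(|V|-1)-2p=p-3g$.

(b) The graphs with $3g-3+n$ edges are the trivalent ones. Let $H_v$ be the set of three half-edges or legs at a vertex $v$. Group the set of all half-edges and legs first by vertices and then by edges. This gives
$$\bigotimes_v\det\mathbb Q^{H_v}\cong\det\mathbb Q^{V(G)}\otimes\bigotimes_e\mathrm{or}(e)\otimes\det\mathbb Q^{\{1,\dots,n\}}.$$
By (3), an orientation is thus a choice of cyclic orders at the vertices, subject to AS, up to the sign representation of $S_n$.

The coboundary of a graph with one $4$-valent vertex is the sum of the three splittings of that vertex. This is the IHX relation. ∎

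## 3. Weight zero cohomology of the universal Picard variety

### 3.1. Dictionary between graphs and families of nodal curves

Let $\overline{\mathcal C}\to\overline{\mathcal M}=\overline{\mathcal M}_{g,n}$ be the universal stable curve, and let $\pi:\mathcal C\to\mathcal M$ be its smooth part. Set $\mathbb V=R^1\pi_*\mathbb Q$. Powers of these curves are always fiber powers over the base.

For a stable graph $G$, let
$$\xi_G:\overline{\mathcal M}_G=\prod_v\overline{\mathcal M}_{w(v),\mathrm{val}(v)}\longrightarrow\overline{\mathcal M}$$
be the clutching map, which is finite. The pull-back $\overline{\mathcal C}_G$ of $\overline{\mathcal C}$ is glued from the universal curves $\overline{\mathcal C}_v$ of the factors, along one pair of sections for each edge.

Let $\nu_v:\overline{\mathcal C}_v\to\overline{\mathcal C}_G$ be the natural map, and let $\sigma_e:\overline{\mathcal M}_G\to\overline{\mathcal C}_G$ be the node corresponding to $e$. The constant sheaf on $\overline{\mathcal C}_G$ is resolved by
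$$R_G=\Big[\ \bigoplus_v\nu_{v*}\mathbb Q\longrightarrow\bigoplus_e\sigma_{e*}\mathbb Q\otimes\mathrm{or}(e)\ \Big],$$
whose differential is the difference of the values on the two branches.

A morphism $\gamma:G\to G'$ gives a map $\overline{\mathcal C}_G\to\overline{\mathcal C}_{G'}$, and a map from the pull-back of $R_{G'}$ to $R_G$. In degree $0$ the latter is restriction, and in degree $1$ it is extension by zero. On global sections it is $\gamma^*:C(G')\to C(G)$.

The external power $R_G^{\boxtimes m}$ resolves $\mathbb Q$ on $\overline{\mathcal C}_G^{\,m}$. Its terms are indexed by the cells $c$ of $G^m$. Up to orientation lines, the term indexed by $c$ is the direct image of $\mathbb Q$ under a finite map from
$$X_{G,c}=\prod_v\big(\overline{\mathcal C}_{w(v),\mathrm{val}(v)}\big)^{m_v},$$
where $m_v$ is the number of coordinates of $c$ equal to the vertex $v$.

**Lemma 3.1.1.** *We have $H^0(X_{G,c})=\mathbb Q$, and $W_0H^q(X_{G,c})=0$ for $q>0$.*

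*Proof.* The stack $X_{G,c}$ is connected and has a projective coarse space.

The smoothing parameters of the nodes of a stable curve are independent local coordinates on the moduli stack. Hence $X_{G,c}$ is étale locally a product of a smooth variety with varieties of the form
$$\{x_1y_1=\dots=x_jy_j\}.$$
These are normal toric varieties, so their singularities are rational. Finite quotients of rational singularities are rational. Lemma 1.4.1 therefore applies to the coarse space. ∎

### 3.2. Fiber powers of the universal curve

**Proposition 3.2.1.** *There are $(S_m\times S_n)$-equivariant isomorphisms*
$$W_0H^i_c(\mathcal C^m)\cong H^i\big(K(C^{\otimes m})\big).$$
*They identify $\iota_j$ with the pull-back along the projection omitting the $j$-th factor.*

*Proof.* Denote again by $\xi_G$ the finite map $\overline{\mathcal C}_G^{\,m}\to\overline{\mathcal C}^{\,m}$. On $\overline{\mathcal C}^{\,m}$ consider the double complex of sheaves
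$$\mathcal A^{p,\bullet}=\bigoplus_{|E(G)|=p}\big(\det(G)\otimes\xi_{G*}R_G^{\boxtimes m}\big)^{\mathrm{Aut}(G)},$$
with horizontal differential given by (2).

We claim that $\mathcal A$ resolves the extension by zero of the constant sheaf on $\mathcal C^m$. Take a point lying over a curve with dual graph $G_0$. Each $R_G^{\boxtimes m}$ resolves $\mathbb Q$, so in computing the stalk we may replace it by $\mathbb Q$. The points of the fiber of $\xi_G$, modulo $\mathrm{Aut}(G)$, correspond to the subsets $S\subset E(G_0)$ such that $G_0/(E(G_0)\smallsetminus S)\cong G$.

Hence the stalk of $\mathcal A$ is quasi-isomorphic to $\Lambda^\bullet\mathbb Q^{E(G_0)}$, with differential given by the exterior product with $\sum_e e$. This complex is $\mathbb Q$ if $G_0$ has no edges, and is acyclic otherwise. The claim follows.

Filtering $\mathcal A$ by total degree gives a spectral sequence converging to $H^*_c(\mathcal C^m)$. Its $E_1$ page consists of the invariant parts of the groups $H^q(X_{G,c})$, twisted by orientation lines. All the maps in $\mathcal A$ are linear combinations of pull-backs along algebraic maps. So, as for the resolution of [GK] and [PW], this is a spectral sequence of mixed Hodge structures.

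Now apply $W_0$. By Lemma 3.1.1 only the row $q=0$ survives, and that row is $K(C^{\otimes m})$.

The construction is equivariant. Pull-back along the $j$-th projection is induced by inserting the augmentation $\mathbb Q\to R_G$ in the $j$-th place, which gives $\iota_j$ on global sections. ∎

**Proposition 3.2.2.** *There are $(S_m\times S_n)$-equivariant isomorphisms*
$$W_0H^p_c(\mathcal M,\mathbb V^{\otimes m})\cong H^p\big(K((H^1)^{\otimes m})\big).$$
*In particular, $W_0H^p_c(\mathcal M,\Lambda^k\mathbb V)\cong H^p(K_k)$, and this group vanishes for $k>g$.*

*Proof.* We have $R\pi_*\mathbb Q\cong\mathbb Q\oplus\mathbb V[-1]\oplus\mathbb Q(-1)[-2]$. By the Künneth formula, $H^*_c(\mathcal C^m)$ is a sum of shifts of the groups $H_c^*(\mathcal M,\mathbb V^{\otimes I})(-j)$.

In particular $H^*_c(\mathcal M,\mathbb V^{\otimes I})$ has weights $\ge0$. So the terms with $j\ge1$ have no weight zero part.

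It follows that the quotient of $W_0H_c^{p+m}(\mathcal C^m)$ by the images of the $m$ pull-backs from $\mathcal C^{m-1}$ is $W_0H^p_c(\mathcal M,\mathbb V^{\otimes m})$. By Proposition 3.2.1 and Lemma 2.2.1, the same quotient is $H^p\big(K((H^1)^{\otimes m})\big)$. The Koszul signs twist the action of $S_m$ in the same way on both sides.

The last assertion follows by taking alternating parts, since $\dim H^1(G)\le g$. ∎

### 3.3. Universal Jacobians

*Proof of Theorem 1.1.1(a).* The map
$$\mathcal P^d\to\mathcal P^0,\qquad L\mapsto L^{2g-2}\otimes\omega^{-d},$$
is an isogeny of torsors on each fiber over $\mathcal M$. It therefore induces isomorphisms on all higher direct images of $\mathbb Q$, and hence on $H^*_c$.

On $\mathcal P^0$ the $k$-th direct image is $\Lambda^k\mathbb V$, and multiplication by $2$ acts on it as $2^k$. So the Leray spectral sequence degenerates, and the eigenspaces of this action split the Leray filtration:
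$$H^i_c(\mathcal P^d)=\bigoplus_kH_c^{i-k}(\mathcal M,\Lambda^k\mathbb V).\tag{4}$$
Now apply $W_0$ and Proposition 3.2.2. ∎

We write $L_j\subset H^*_c(\mathcal P^d)$ for the sum of the terms of (4) with $k\le j$. It is the $j$-th step of the Leray filtration.

### 3.4. Effective line bundles

Let $f:\mathcal C^{(d)}\to\mathcal M$ be the relative symmetric product, and let $a:\mathcal C^{(d)}\to\mathcal W_d$ be the Abel map.

**Lemma 3.4.1.** *The map $a^*:W_0H^*_c(\mathcal W_d)\to W_0H^*_c(\mathcal C^{(d)})$ is an isomorphism.*

*Proof.* The map $a$ is proper. Over the reduced locus $Z$ where $h^0=j+1$, it is étale locally a bundle with fiber $\mathbb P^j$.

The higher direct images of $\mathbb Q$ over $Z$ are thus the constant sheaves $\mathbb Q(-i)$ with $1\le i\le j$. These contribute nothing in weight zero, so $W_0H^*_c(Z)\cong W_0H_c^*(a^{-1}Z)$. We conclude by induction on the strata, using excision and the five lemma. ∎

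*Proof of Theorem 1.1.1(b).* Taking $S_d$-invariants in the Künneth formula gives
$$R^kf_*\mathbb Q=\bigoplus_{j\ge0,\ k-j\le d}\Lambda^{k-2j}\mathbb V(-j).$$
Only the term $j=0$ contributes to $W_0H_c^*(\mathcal M,R^kf_*\mathbb Q)$, and this term is present exactly when $k\le d$.

Consider pull-back along $\mathcal C^{(d)}\to\mathcal P^d$. On a fiber, it sends a class $\alpha\in H^1$ to $\sum_i\mathrm{pr}_i^*\alpha$. A product of $k\le d$ such classes is the sum of the terms in which the classes lie on distinct factors, plus terms involving $H^2$ of some factor. Hence pull-back, followed by projection onto the term $j=0$, is an automorphism of $\Lambda^k\mathbb V$.

Now compare the weight zero parts of the Leray spectral sequences of $\mathcal P^d$ and $\mathcal C^{(d)}$. The map between them is an isomorphism on the rows $k\le d$, and the rows $k>d$ of the target vanish. The source degenerates at $E_2$, so the target does too. Thus $W_0L_d$ maps isomorphically onto $W_0H^*_c(\mathcal C^{(d)})$.

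By Lemma 3.4.1, $W_0L_d$ maps isomorphically onto $W_0H^*_c(\mathcal W_d)$. This is the first formula.

In particular, restriction to $\mathcal W_d$ is surjective in weight zero. The excision sequence therefore breaks into short exact sequences
$$0\to W_0H^i_c(\mathcal U^d)\to W_0H^i_c(\mathcal P^d)\to W_0H^i_c(\mathcal W_d)\to0 .$$
So $W_0H^i_c(\mathcal U^d)\cong W_0\big(H^i_c(\mathcal P^d)/L_d\big)$, which is the second formula. ∎

*Proof of Theorem 1.1.2.* Take $d=g-1$ in Theorem 1.1.1(b). Only $k=g$ remains, and (a) and (b) follow from Proposition 2.3.1.

For (c), insert $g-2$ bubbles in one edge of the theta graph. The $\mathfrak{so}_3$ weight system takes the value $\pm6\cdot2^{g-2}$ on the resulting diagram, so this diagram is non-zero modulo AS and IHX. Hence $H^{3g-3}(K_g)\ne0$. By Theorem 1.1.1(a), this group is also a summand of $W_0H_c^{4g-3}(\mathcal P^d)$. ∎

**Example 3.4.2.** Let $g=2$ and $n=0$. The complex $K_0$ is acyclic [CGP]. Every stable graph of genus $2$ has an automorphism that fixes each edge and acts as $-1$ on $H^1$, so $K_1=0$. The complex $K_2$ is spanned by the theta graph.

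Thus $\mathcal M_2$ and the universal theta divisor have no weight zero cohomology. For $\mathcal P^d$ and for $\mathcal U^1$, it is one-dimensional and lies in degree $5$.

### 3.5. Brill–Noether loci

*Proof of Theorem 1.1.1(c).* We show that restriction to $\mathcal W^r_d$ is injective on $L_\rho$, in all weights.

We may pull the whole situation back along $\pi:\mathcal C\to\mathcal M$. Indeed, $\mathbb Q$ is a summand of $R\pi_*\mathbb Q$, so this pull-back is injective on each term of (4). Let $\mathcal W\subset\mathcal P\to\mathcal C$ be the resulting families.

The family of curves now has a section, so $\mathcal P$ carries a Poincaré bundle. Then $\mathcal W$ is a degeneracy locus of expected codimension $c=g-\rho$. Its Porteous class $\eta\in H^{2c}(\mathcal P)$ is supported on $\mathcal W$ [Fu, §14.4]. On each fiber it restricts to a fixed positive multiple of $\theta^c$ [ACGH, Ch. VII].

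Since $\eta$ is supported on $\mathcal W$, any $x\in H^*_c(\mathcal P)$ that restricts to zero on $\mathcal W$ satisfies $x\cup\eta=0$.

Cup product with $\eta$ raises the Leray filtration by $2c$. On the graded pieces it is induced by a non-zero multiple of
$$\theta^c:\Lambda^k\mathbb V\longrightarrow\Lambda^{k+2c}\mathbb V.$$
If $k\le\rho$ then $c\le g-k$, and $\theta^{g-k}:\Lambda^k\mathbb V\to\Lambda^{2g-k}\mathbb V$ is an isomorphism by hard Lefschetz. So $\theta^c$ is a split injection of local systems, and it is injective on $H^*_c$.

Thus cup product with $\eta$ is injective on the graded pieces of $L_\rho$, and hence on $L_\rho$. The same then holds for restriction to $\mathcal W$. ∎

### 3.6. Growth in the genus

From now on $n=0$. Set
$$\Phi_g(t)=\sum_{k=0}^g\chi_k(g)(-t)^k .$$
Let $z_g$ be the sum over $j\ge0$ of the Frobenius characteristics of the $S_j$-equivariant weight zero Euler characteristics of $\mathcal M_{g,j}$. Write $P_i=1+p_i$, where the $p_i$ are the power sums.

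**Fact 3.6.1** ([CFGP]). *We have*
$$z_g=\sum_\tau c_\tau\,P_m^{-u}\prod_{i=1}^sP_{q_i}^{a_i}.$$
*Here $\tau$ consists of integers $u,m\ge1$ and $b,s\ge0$, divisors $q_1<\dots<q_s<m$ of $m$, and integers $a_1,\dots,a_s\ge1$, subject to*
$$b+\sum a_i=u+1,\qquad g-1+\sum a_iq_i=um .\tag{5}$$
*The coefficient is*
$$c_\tau=(-1)^{u-b}(u-1)!\,\frac{B_b}{b!}\,m^{b-1}\prod_{p\mid\gcd(m,q_1,\dots,q_s)}(1-p^{-b})\ \prod_{i=1}^s\frac{\mu(m/q_i)^{a_i}}{a_i!},$$
*where $p$ runs over primes, $\mu$ is the Möbius function and $B_1=-1/2$.*

**Proposition 3.6.2.** *We have $\Phi_g=\sum_\tau c_\tau Q_\tau$, where*
$$Q_\tau(t)=\frac{(1-t)(1-t^m)^u}{\prod_i(1-t^{q_i})^{a_i}} .$$

*Proof.* By Proposition 3.2.1 and Lemma 2.2.1, the generating series of the weight zero Euler characteristics of the spaces $\mathcal C^{(j)}$ is $\Phi_g(t)/(1-t)$.

On the other hand, an effective divisor is a set of distinct points, each with a positive multiplicity. Stratify $\mathcal C^{(j)}$ accordingly. The same series is then the sum over $\ell$ of the $S_\ell$-invariant parts of the weight zero Euler characteristic of $\mathcal M_{g,\ell}$ tensored with $T^{\otimes\ell}$. Here $T$ is a graded vector space with one generator in each positive degree.

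This sum is obtained from $z_g$ by substituting $p_i=t^i/(1-t^i)$, that is, $P_i=1/(1-t^i)$. ∎

For instance, the formula gives $\Phi_2=-t^2$, in agreement with Example 3.4.2, and $\Phi_3=1-t^3$.

**Lemma 3.6.3.**

(a) *If $c_\tau\ne0$, then $Q_\tau$ is a polynomial of degree $g$, its coefficient of $t^k$ is at most $\binom gk$ in absolute value, and $t^gQ_\tau(1/t)=(-1)^bQ_\tau(t)$.*

(b) *There is a constant $A_0$ such that*
$$\sum_{m\ge j}|c_\tau|\le A_0^g\,g^{g/j}\quad(j=2,3),\qquad\sum_{b\le1}|c_\tau|\le A_0^g .$$

*Proof.* (a) By (5), $Q_\tau$ has degree $g$ and vanishes to order $b$ at $t=1$.

Let $q>1$ divide $m$. The order of $Q_\tau$ at a primitive $q$-th root of unity is $u-\sum_{q\mid q_i}a_i$. If $b\ge1$, this is non-negative by (5). If $b=0$, then $c_\tau\neq0$ forces $\gcd(m,q_1,\dots,q_s)=1$. So some $q_i$ is not divisible by $q$, and the order is again non-negative.

Hence $Q_\tau$ is a polynomial with constant term $1$ and all roots on the unit circle. This gives the bound on its coefficients. The functional equation follows by replacing $t$ with $1/t$ in each factor.

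(b) The conditions (5) give
$$m(b-1)+\sum a_i(m-q_i)=g-1 .\tag{6}$$
Since $m-q_i\ge m/2$, we get $u+b-1\le2(g-1)/m$.

If $u+b\ge2$, it follows that $m\le2g$. Otherwise $u=1$ and $b=0$, and $m-q-q'=g-1$ for two proper divisors $q,q'$ of $m$. Then $1-q/m-q'/m\ge1/6$. So $m\le6g$ in all cases.

As $|B_b|\le b!$, we have
$$|c_\tau|\le b!\,m^{b-1}\binom{u+1}{b,a_1,\dots,a_s}.$$
For fixed $m$ and $u$, these multinomial coefficients add up to at most
$$m^{u+1}\le m^{2+2g/m}\le36g^2\,3^g .$$
The factor $b!\,m^{b-1}$ is at most $1$ if $b\le1$. If $b\ge2$, then (6) gives $m(b-1)\le g-1$, so this factor is at most $(bm)^{b-1}\le(2g)^{g/m}$.

There are $O(g^2)$ pairs $(m,u)$, and both estimates follow. ∎

*Proof of Theorem 1.1.3.* By Theorem 1.1.1(a),
$$\dim W_0H^*_c(\mathcal P^d)\ge\sum_k|\chi_k(g)|=\|\Phi_g\|,$$
where $\|\cdot\|$ denotes the sum of the absolute values of the coefficients.

The only term of Proposition 3.6.2 with $m=1$ has $b=g$ and $u=g-1$. It equals
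$$-\frac{B_g}{g(g-1)}(1-t)^g .$$

(a) By Lemma 3.6.3,
$$\Big|\chi_k(g)+\binom gk\frac{B_g}{g(g-1)}\Big|\le\binom gkA_0^g\,g^{g/2}.$$
For even $g$ we have $|B_g|\ge2\,g!/(2\pi)^g$, so the error is negligible, uniformly in $k$. Summing over $k$ gives $\|\Phi_g\|\ge(g/\pi e)^g/g^2$ for large even $g$. This exceeds $(g/9)^g$ for large $g$, because $\pi e<9$.

(b) For odd $g$ the term with $m=1$ vanishes. There is one term with $m=2$ for each $0\le b\le(g+1)/2$. It has $u=g-b$ and $Q_\tau=(1+t)^{g-b}(1-t)^b$. Call its coefficient $c_b$, and let $R$ be the sum of these terms.

The substitution $t=(1-y)/(1+y)$ gives
$$(1+y)^gR\Big(\frac{1-y}{1+y}\Big)=2^g\sum_bc_b\,y^b .$$
The left-hand side has norm at most $2^g\|R\|$. Hence $\|R\|\ge|c_b|$ for every $b$.

Let $b$ be the even number among $(g-1)/2$ and $(g+1)/2$. Then $\sum a_i\in\{0,2\}$, and
$$|c_b|\ge\tfrac12(u-1)!\,\pi^{-b},\qquad u\ge\frac{g-1}2 .$$
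By Lemma 3.6.3, the terms with $m\ge3$ have total norm at most $(2A_0)^g g^{g/3}$, which is negligible in comparison. Therefore $\|\Phi_g\|\ge(g/A)^{g/2}$ for a suitable constant $A$ and all large odd $g$.

(c) The only odd $b$ with $B_b\ne0$ is $b=1$. So Lemma 3.6.3(a) gives
$$\Phi_g(t)-t^g\Phi_g(1/t)=2\sum_{b=1}c_\tau Q_\tau(t).$$
The coefficient of $t^k$ on the left is $\pm\big(\chi_k(g)-(-1)^g\chi_{g-k}(g)\big)$. By Lemma 3.6.3(b), the right-hand side has norm at most $2(2A_0)^g$. ∎

## References

[AAPT] A. Abreu, S. Andria, M. Pacini, D. Taboada, *A universal tropical Jacobian over $M_g^{\rm trop}$*, J. Lond. Math. Soc. 107 (2023).

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of algebraic curves I*, Springer, 1985.

[ACP] D. Abramovich, L. Caporaso, S. Payne, *The tropicalization of the moduli space of curves*, Ann. Sci. Éc. Norm. Supér. 48 (2015).

[Am] O. Amini, *Lattice of integer flows and poset of strongly connected orientations*, preprint, 2010.

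[AP] A. Abreu, M. Pacini, *The universal tropical Jacobian and the skeleton of the Esteves' universal Jacobian*, arXiv:1806.05527.

[BCGY] C. Bibby, M. Chan, N. Gadish, C. Yun, *Homology representations of compactified configurations on graphs applied to $\mathcal M_{2,n}$*, Exp. Math.

[BN] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology 34 (1995).

[Bo] M. Borinsky, *On the Euler characteristic of the commutative graph complex and the top-weight cohomology of the moduli space of curves*, preprint, 2024.

[CC] L. Caporaso, K. Christ, *Combinatorics of compactified universal Jacobians*, Adv. Math. 346 (2019).

[CFGP] M. Chan, C. Faber, S. Galatius, S. Payne, *The $S_n$-equivariant top weight Euler characteristic of $\mathcal M_{g,n}$*, Amer. J. Math. 145 (2023).

[CGP] M. Chan, S. Galatius, S. Payne, *Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$*, J. Amer. Math. Soc. 34 (2021).

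[CV] J. Conant, K. Vogtmann, *On a theorem of Kontsevich*, Algebr. Geom. Topol. 3 (2003).

[De] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971) and 44 (1974).

[Fu] W. Fulton, *Intersection theory*, Springer, 1998.

[GK] E. Getzler, M. Kapranov, *Modular operads*, Compositio Math. 110 (1998).

[Ka] S. Kannan, *Euler characteristics of the universal Picard stack*, preprint.

[Ko] S. Kovács, *Rational, log canonical, Du Bois singularities: on the conjectures of Kollár and Steenbrink*, Compositio Math. 118 (1999).

[MMUV] M. Melo, S. Molcho, M. Ulirsch, F. Viviani, *Tropicalization of the universal Jacobian*, arXiv:2108.04711.

[MZ] G. Mikhalkin, I. Zharkov, *Tropical curves, their Jacobians and theta functions*, Contemp. Math. 465 (2008).

[PW] S. Payne, T. Willwacher, *Weight two compactly supported cohomology of moduli spaces of curves*, Duke Math. J. 173 (2024).

[Sa] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).

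[TW] V. Turchin, T. Willwacher, *Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$*, J. Topol. 10 (2017).

[WZ] T. Willwacher, M. Živković, *Multiple edges in M. Kontsevich's graph complexes and computations of the dimensions and Euler characteristics*, Adv. Math. 272 (2015).

MSC (2020): 14H10; 14H40; 14T20; 18G85
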